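\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Polarization test of the two-component and refraction models of the sonoluminescing bubble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dipole component in the angular correlation of sonoluminescence has been ascribed either to refraction at a non-spherical bubble wall or to a second, dipole-emitting source. We give a test that separates these explanations. It rests on a closed-form solution of Maxwell's equations for a point core in a deformed bubble, first order in an arbitrary deformation and exact in size and refractive index. With polarizers normal to the plane of the detectors, the angular modulation vanishes identically in every core-plus-dipole model. For refraction at short wavelengths it is unchanged. We also sum all internal reflections, treat extended sources, and show that the refractive anisotropy reverses sign at long wavelengths.
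\end{abstract}
\maketitle

Sonoluminescence has been known since 1934 [1] and is now generally attributed to thermal emission from the gas heated in the collapse [2,3]. Calculations of this emission, including those based on wave optics [4], usually take the bubble to be a sphere.

The light is not always isotropic, however. Weninger, Putterman and Barber [5] measured the flash-to-flash correlation
\begin{equation}
\Delta Q(\theta)=\frac{\langle (Q_A-\bar Q_A)(Q_B-\bar Q_B)\rangle}{\bar Q_A\bar Q_B}
\end{equation}
of the charges in two photomultipliers separated by an angle $\theta$. They found a dipole pattern in blue light but not in red, and ascribed it to refraction at an ellipsoidal wall, washed out in the red by diffraction. Madrazo, Garc\'{\i}a and Nieto-Vesperinas [6] computed the correlation with diffraction included and inferred a size and a shape. Later experiments found anisotropy in red light too [7] and linked it to a shape instability [8].

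Tsiklauri [9] pointed out that non-sphericity need not act through refraction. In his two-component model an isotropic core is accompanied by a dipole source, namely electrons driven by the wall. He proposed to distinguish the models by the flash duration. That test works only if the core radiates for tens of nanoseconds, whereas the flashes since measured in water last at most a few hundred picoseconds [10].

Below we obtain a test which does not depend on the duration, together with the optical theory it requires. The results are as follows.

(i) Polarizers normal to the plane of the detectors remove the $\theta$ dependence of Eq.~(1) in every two-component model.

(ii) For a point core, the intensity and linear polarization produced by each harmonic of the deformation are given in closed form, at every size and index, by Eqs.~(10)--(13).

(iii) At short wavelengths the band-averaged refractive anisotropy is unpolarized, so it survives the polarizers. We derive this at every index for transparent compact cores, Eq.~(17), and at weak contrast for transparent sources of any radial profile. The anisotropy of a black body survives as well.

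(iv) The quadrupolar response of a point core has opposite signs at long and short wavelengths.

The elementary fact (i) becomes a test only through (ii) and (iii), which to our knowledge are new, apart from the single-refraction ray limit used in Ref.~[5].

Let $Q({\bf n},{\bf e})$ be the expected charge for a given flash in the direction ${\bf n}$, behind a linear polarizer with axis ${\bf e}\perp{\bf n}$. Put ${\bf e}'={\bf n}\times{\bf e}$, and write the far field as ${\bf F}({\bf n})e^{ikr}/r$. Photon bunching is neglected. By a two-component model we mean an isotropic core plus an independent source whose outgoing field is that of an electric dipole ${\bf d}(t)$. For such a source ${\bf e}\cdot{\bf F}\propto{\bf e}\cdot{\bf d}_\omega$. Integrating over any band gives
\begin{equation}
Q({\bf n},{\bf e})=Q_{\rm core}+{\bf e}\cdot{\sf D}\,{\bf e},
\end{equation}
with a symmetric matrix ${\sf D}$ independent of ${\bf n}$. If both polarizers are normal to the plane containing the bubble and the detectors, the two signals are therefore equal in every flash, whatever the angle $\theta$. This proves (i), with no assumption about the strength, spectrum or orientation of the dipole.

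Denote the correlation in this arrangement by $\Delta Q^\perp$, and define
\begin{equation}
M=\frac{\Delta Q^\perp(0)-\Delta Q^\perp(\pi/2)}{\Delta Q(0)-\Delta Q(\pi/2)} .
\end{equation}
Every two-component model has $M=0$.

In the refraction model the wall is $r=R[1+\eta(\hat{\bf r})]$, where $\eta=\sum_{l\ge1}\eta_l$ is a finite sum of spherical harmonics. We work to first order in $\eta$ and treat the wall as static on the optical time scale. The gas and the liquid have real indices $n_1$ and $n_2$, and
\[
m=n_2/n_1>1,\qquad x=n_1\omega R/c,\qquad y=mx,\qquad L_j=j(j+1).
\]
An ellipsoid has $\eta=\hat{\bf r}\cdot{\sf A}\hat{\bf r}$ with ${\sf A}$ symmetric and traceless. Rotation and reflection symmetry then allow only
\begin{equation}
Q({\bf n},{\bf e})\propto 1+t\,{\bf n}\cdot{\sf A}{\bf n}-p\,({\bf e}\cdot{\sf A}{\bf e}-{\bf e}'\cdot{\sf A}{\bf e}').
\end{equation}
Without polarizers the last term drops out. For fixed ${\bf e}$, tracelessness turns the right side into $1+(t-p)\,{\bf n}\cdot{\sf A}{\bf n}-2p\,{\bf e}\cdot{\sf A}{\bf e}$. For randomly oriented ellipsoids the angle-dependent parts of $\Delta Q$ and $\Delta Q^\perp$ are thus $t^2\langle\eta^2\rangle P_2(\cos\theta)$ and $(t-p)^2\langle\eta^2\rangle P_2(\cos\theta)$. Hence
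\begin{equation}
M=(1-p/t)^2 .
\end{equation}
For a finite band, $t$ and $p$ are replaced by their averages $\bar t$ and $\bar p$ over the detected spectrum. The question is whether refraction can imitate a dipole by giving $\bar p=\bar t$.

To answer it we need the fields of the undeformed sphere, which are those of Mie theory [11]. Let $\psi_j(z)=zj_j(z)$ and $\xi_j(z)=zh^{(1)}_j(z)$. From now on $\psi_j$ has the argument $x$ and $\xi_j$ the argument $y$, unless indicated. Define
\begin{equation}
\alpha_j=\frac{i}{m\psi_j\xi_j'-\psi_j'\xi_j},\qquad
\beta_j=\frac{i}{\psi_j\xi_j'-m\psi_j'\xi_j},
\end{equation}
and $u_j=m\psi_j\alpha_j$, $v_j=\psi_j\beta_j$, $w_j=m\psi_j'\beta_j$. Expand far fields in ${\bf Z}=\nabla Y_{jh}/\sqrt{L_j}$ and ${\bf X}={\bf n}\times{\bf Z}$, where $\nabla$ acts on the unit sphere. If a source has the pattern ${\bf F}^{\rm free}$ in unbounded gas, the spherical wall multiplies its ${\bf X}$ components by $\alpha_j$ and its ${\bf Z}$ components by $\beta_j$. The outgoing waves with ${\bf F}={\bf X}$ and ${\bf F}={\bf Z}$ have, on the liquid side of the wall,
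\begin{equation}
R{\bf E}=i^{j+1}\xi_j{\bf X},\qquad
R{\bf E}=i^{j}\Big(\xi_j'{\bf Z}+\sqrt{L_j}\,\frac{\xi_j}{y}Y_{jh}\hat{\bf r}\Big),
\end{equation}
respectively. An incident wave ${\bf e}\exp(-ik{\bf n}\cdot{\bf r})$ produces there the total field
\begin{equation}
\tilde{\bf E}=\frac{4\pi}{y}\sum_{j,h}(-i)^j\Big\{u_j{\bf X}^*(\hat{\bf r})\,{\bf e}\cdot{\bf X}({\bf n})
+i\Big[w_j{\bf Z}^*(\hat{\bf r})+\sqrt{L_j}\,\frac{v_j}{y}Y^*_{jh}(\hat{\bf r})\hat{\bf r}\Big]{\bf e}\cdot{\bf Z}({\bf n})\Big\}.
\end{equation}

The displacement of the wall is handled by the standard boundary perturbation method [12]. By reciprocity, a change $\delta\epsilon$ of the permittivity changes ${\bf e}\cdot{\bf F}$ by $(\omega^2/4\pi c^2)\int\delta\epsilon\,{\bf E}^{\rm new}\cdot\tilde{\bf E}\,d^3r$. Here $\delta\epsilon$ is confined to a layer of thickness $R|\eta|$, across which ${\bf E}_\parallel$ and $D_r$ are continuous. In this layer one of the two fields is on the gas side of its interface and the other is on the liquid side. To first order, therefore,
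\begin{equation}
{\bf e}\cdot\delta{\bf F}=-(y^2-x^2)\,R\,\big\langle\eta\,({\bf E}_\parallel\cdot\tilde{\bf E}_\parallel+m^2E_r\tilde E_r)\big\rangle_{\hat{\bf r}},
\end{equation}
where the fields are those of Eqs.~(7) and (8) and the brackets average over the sphere.

We can now state (ii). {\it For an isotropic point core at the origin, the spectral intensity $I$, relative to its value $I_0$ for the sphere, is}
\begin{equation}
\frac{I({\bf n},{\bf e})}{I_0}=1+\sum_{l\ge1}T_l\,\eta_l({\bf n})+\sum_{l\ge2}S_l\,(\nabla_{\bf e}^2-\nabla_{{\bf e}'}^2)\eta_l({\bf n}).
\end{equation}
{\it Here $\nabla_{\bf e}^2$ is the second derivative along the great circle tangent to ${\bf e}$, and, with $\gamma=(y^2-x^2)/y$,}
\begin{align}
T_l&=\frac{\gamma}{2l+1}\,{\rm Im}\Big\{(-i)^l\big[(2l+1)U_l+(l-1)W_l^-+(l+2)W_l^+\big]\Big\},\\
S_l&=\frac{\gamma}{(2l+1)L_l}\,{\rm Im}\Big\{(-i)^l\big[(2l+1)U_l-(l+1)W_l^--l\,W_l^+\big]\Big\},
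\end{align}
\begin{equation}
U_l=\xi_1'u_l,\quad
W_l^-=-\xi_1'w_{l-1}+\frac{2l}{x^2}\xi_1v_{l-1},\quad
W_l^+=\xi_1'w_{l+1}+\frac{2(l+1)}{x^2}\xi_1v_{l+1}.
\end{equation}

To derive this, represent the core by a dipole with $\langle d_ad_b^*\rangle\propto\delta_{ab}$. Its pattern is a $j=1$ harmonic of type ${\bf Z}$. By Eq.~(7),
\[
{\bf F}\propto\beta_1{\bf d}_\perp,\qquad R{\bf E}\propto i\beta_1(\xi_1'{\bf d}_\parallel+2\xi_1d_r\hat{\bf r}/y),
\]
with the same constant. Averaging $2{\rm Re}[({\bf e}\cdot{\bf F})^*{\bf e}\cdot\delta{\bf F}]$ replaces ${\bf d}$ by ${\bf e}$, and $|\beta_1|^2$ cancels against $I_0$. Thus
\[
\delta I/I_0=2(y^2-x^2)\,{\rm Im}\langle\eta K\rangle_{\hat{\bf r}},\qquad
K=\xi_1'\,{\bf e}_\parallel\cdot\tilde{\bf E}_\parallel+2m^2(\xi_1/y)\,e_r\tilde E_r .
\]
Take the polar axis along $-{\bf n}$, measure the azimuth $\phi$ from ${\bf e}$, and put $\mu=\cos\vartheta$. Then Eq.~(8) takes the familiar form [11] $\tilde E_r={\cal A}\cos\phi$, $\tilde E_\vartheta={\cal B}\cos\phi$, $\tilde E_\phi=-{\cal C}\sin\phi$, with
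\begin{gather*}
{\cal A}=-\frac{i\sin\vartheta}{y^2}\sum_j i^j(2j+1)v_j\pi_j,\\
{\cal B}=\sum_j\frac{i^j(2j+1)}{yL_j}(u_j\pi_j-iw_j\tau_j),\qquad
{\cal C}=\sum_j\frac{i^j(2j+1)}{yL_j}(u_j\tau_j-iw_j\pi_j),
\end{gather*}
where $\pi_j=P_j'(\mu)$ and $\tau_j=L_jP_j-\mu P_j'$. It follows that $K=K_++K_-\cos2\phi$, with
\[
2K_\pm=\xi_1'(\mu{\cal B}\pm{\cal C})+2m^2(\xi_1/y)\,{\cal A}\sin\vartheta .
\]
With $P_j^2=(1-\mu^2)P_j''$, the Legendre recurrences give
\begin{gather*}
\mu\pi_j+\tau_j=L_jP_j,\qquad \mu\pi_j-\tau_j=P_j^2,\\
(2j+1)(\mu\tau_j+\pi_j)=L_j\,[\,jP_{j+1}+(j+1)P_{j-1}],\\
(2j+1)(\mu\tau_j-\pi_j)=-[\,jP^2_{j+1}+(j+1)P^2_{j-1}],\\
(2j+1)(1-\mu^2)\pi_j=L_j(P_{j-1}-P_{j+1})=P^2_{j+1}-P^2_{j-1}.
\end{gather*}
Collecting terms, the coefficient of $P_l$ in $K_+$ is $i^l/2y$ times the square bracket in Eq.~(11). The coefficient of $P_l^2$ in $K_-$ is $i^l/(2yL_l)$ times the square bracket in Eq.~(12).

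Finally, the addition theorem gives $\eta_l({\bf a})=(2l+1)\langle\eta\,P_l({\bf a}\cdot\hat{\bf r})\rangle_{\hat{\bf r}}$ for any unit vector ${\bf a}$. Evaluating this and its second derivatives at ${\bf a}=-{\bf n}$,
\[
\langle\eta P_l\rangle=\frac{(-1)^l\eta_l({\bf n})}{2l+1},\qquad
\langle\eta P_l^2\cos2\phi\rangle=\frac{(-1)^l(\nabla_{\bf e}^2-\nabla_{{\bf e}'}^2)\eta_l({\bf n})}{2l+1}.
\]
This establishes Eqs.~(10)--(13).

For an ellipsoid $(\nabla_{\bf e}^2-\nabla_{{\bf e}'}^2)\eta=2({\bf e}\cdot{\sf A}{\bf e}-{\bf e}'\cdot{\sf A}{\bf e}')$, so that
\begin{equation}
t=-\frac{\gamma}{5}\,{\rm Im}(5U_2+W_2^-+4W_2^+),\qquad
p=\frac{\gamma}{15}\,{\rm Im}(5U_2-3W_2^--2W_2^+).
\end{equation}
As $x\to0$ we have $\beta_1\to3m^2/(2m^2+1)$ and $W_2^-=-2i\beta_1/y+O(y)$, while $U_2$ and $W_2^+$ are $O(y)$. Hence
\begin{equation}
t,\ p=\frac65\,\frac{m^2-1}{2m^2+1}+O(x^2).
\end{equation}
This agrees with the electrostatic depolarization factors $\frac13-\frac25{\sf A}_{ii}$ of the ellipsoid. A very small bubble is itself a dipole and has $M\to0$.

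To first order in $m-1$ we may set $\alpha_j=\beta_j=1$, and Eq.~(14) becomes elementary:
\begin{equation}
\begin{split}
t&=-2(m-1)\Big[3+\Big(x-\frac{17}{x}+\frac{96}{x^3}-\frac{54}{x^5}\Big)\sin2x+\Big(5-\frac{48}{x^2}+\frac{108}{x^4}\Big)\cos2x\Big],\\
p&=2(m-1)\Big[\Big(\frac1x-\frac{15}{x^3}+\frac{9}{x^5}\Big)\sin2x+\Big(\frac{6}{x^2}-\frac{18}{x^4}\Big)\cos2x\Big].
\end{split}
\end{equation}
In particular $|p|\le2(m-1)(1+3/x^2+9/x^4)/x$. For $x\ge10$, which corresponds to $R\gtrsim0.5\,\mu$m at 300~nm, this is less than 3.5\% of the non-oscillating part of $t$.

We turn to (iii), allowing arbitrary contrast and a core that need not be a point. Let the core be transparent and statistically invariant under rotations and reflections. Let it radiate multipoles up to an arbitrary fixed order. Assume that $m$ is constant over the detected band, and that the multipole spectra, multiplied by the filter response, are smooth and vanish outside that band. {\it Then, as $R\to\infty$ with the core and the band fixed,}
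\begin{equation}
\frac{Q({\bf n},{\bf e})}{Q_0}=1-\sum_l l(l+1)\kappa_l\,\eta_l({\bf n})+O(\eta/x),\qquad
\kappa_l=\begin{cases}\dfrac{m^4-1}{4m^2},&l\text{ even},\\[2ex] \dfrac{2(m^2-1)}{(m^2+1)^2},&l\text{ odd}.\end{cases}
\end{equation}
Here $Q_0$ refers to the sphere. The leading term is independent of ${\bf e}$ and of the structure of the core. In particular $M=1+O(1/x)$.

For the derivation we use operators on tangent vector fields, similar to those employed for spherical resonators in Ref.~[13]. Let $J^2=1-\nabla^2$, with $\nabla$ the covariant derivative; its eigenvalue on ${\bf X}$ and ${\bf Z}$ is $L_j$. Let $(\hat P{\bf F})({\bf n})={\bf F}(-{\bf n})$; its eigenvalue is $(-1)^j$ on ${\bf X}$ and $(-1)^{j+1}$ on ${\bf Z}$. Put
\[
b=\frac{m-1}{m+1},\qquad \Phi=\hat P\,e^{2ix+iJ^2/x},\qquad G_a=e^{-iJ^2/2y}\,\Phi^a .
\]
Only finitely many $j$ occur. We may therefore use $\xi_j(z)=(-i)^{j+1}e^{iz+iL_j/2z}+O(z^{-2})$ and $\xi_j'=i\xi_j+O(z^{-2})$, together with $\psi_j(x)={\rm Re}\,\xi_j(x)$.

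Equation (6) then gives ${\bf F}=\sum_{k\ge0}{\bf F}_k+O(x^{-2})$, where
\[
{\bf F}_k=\frac{2e^{i(x-y)}}{m+1}\,b^k\,G_k\,e^{iJ^2/2x}\,{\bf F}^{\rm free}
\]
is the light that has been reflected $k$ times. The tangential factors $i^{j+1}\xi_j$ and $i^j\xi_j'$ in Eq.~(7) are the eigenvalues of $e^{iy}G_0^{-1}$, up to $O(x^{-2})$. To the same accuracy, the factors $(-i)^ju_j$ and $i(-i)^jw_j$ in Eq.~(8) are the eigenvalues of
\[
\frac{im}{m+1}\,e^{-iy}\,G_0\,\frac{1-\Phi}{1-b\Phi}.
\]
The radial term in Eq.~(9) is $O(1/x)$. Hence
\[
\delta{\bf F}=-i(m-1)x\,\frac{1-\Phi}{1-b\Phi}\,G_0\,\eta\,G_0^{-1}{\bf F}+O(\eta/x).
\]
Now $(m-1)(1-\Phi)/(1-b\Phi)=m-1-2\sum_{a\ge1}(b\Phi)^a$, and $(b\Phi)^a{\bf F}_{k-a}={\bf F}_k$. The part of $\delta{\bf F}$ with the phase $e^{i(x-y)+2ikx}$ is therefore
\[
\delta{\bf F}_k=-ix\Big[(m-1)G_0\eta G_0^{-1}-2\sum_{a=1}^kG_a\eta G_a^{-1}\Big]{\bf F}_k .
\]
By linearity take $\eta=\eta_l$. Then
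\[
G_a\eta G_a^{-1}=(-1)^{la}\Big\{\eta+\frac ix\Big(a-\frac1{2m}\Big)[J^2,\eta]\Big\}+O\Big(\frac{(1+a)^2\eta}{x^2}\Big),
\]
where $[J^2,\eta]=-(\nabla^2\eta)-2\nabla\eta\cdot\nabla$. The term of order $x$ in $\delta{\bf F}_k$ is a purely imaginary function times ${\bf F}_k$, and it cancels in ${\bf F}_k\otimes{\bf F}_k^*$. Up to $O(\eta/x)$ there remains
\begin{equation}
\begin{split}
\delta({\bf F}_k\otimes{\bf F}_k^*)&=\kappa_{lk}\,\big[(\nabla^2\eta)+\nabla\eta\cdot\nabla\big]({\bf F}_k\otimes{\bf F}_k^*),\\
\kappa_{lk}&=1-\frac1m+\sum_{a=1}^k(-1)^{la}\Big(4a-\frac2m\Big).
\end{split}
\end{equation}
Cross terms with $k\ne k'$ are $O(x\eta)$ and carry the phase $e^{2i(k-k')x}$. Two integrations by parts over the band reduce them to $O(\eta/x)$. All errors grow at most polynomially in $k$ and are summable against $b^k$.

By isotropy, $\langle{\bf F}_k\otimes{\bf F}_k^*\rangle$ is a constant multiple of the transverse unit tensor, so its covariant derivative vanishes. Since $G_k$ is unitary, the multiple is proportional to $b^{2k}$. Using $\nabla^2\eta_l=-L_l\eta_l$ and writing $z=(-1)^lb^2$, we obtain Eq.~(17) with
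\[
\kappa_l=(1-b^2)\sum_kb^{2k}\kappa_{lk}=1-\frac1m+\frac{4z}{(1-z)^2}-\frac{2z}{m(1-z)} .
\]
Substituting $b$ gives the two stated values.

The term $\kappa_{l0}=1-1/m$ is the result of Snell's law for a single refraction. For $m=4/3$ the wall reflects only 2\% of the light, yet $\kappa_2=175/576$ exceeds $\kappa_{20}=1/4$ by 22\%. A deformation inferred from a single refraction is too large by that factor.

Result (iv) now follows. For a point core and a fixed band, $\bar t$ is continuous in $R$. By Eqs.~(15) and (17) it runs from a positive value at small $R$ to $-6\kappa_2$ at large $R$. For $m=4/3$ the two limits are $+42/205$ and $-175/96$. Every band thus has a radius at which the quadrupolar correlation vanishes, and bands with opposite signs of $\bar t$ have anticorrelated anisotropies.

Diffraction therefore does not simply smooth the pattern away. Equation (16) gives $t/(m-1)=0.82,\ -0.56$ and $-7.5$ at $x=1,2$ and $3$, against the ray value $-6$. In this approximation a missing red correlation from a point core requires either $x\lesssim2$, that is $R\lesssim0.2\,\mu$m at 600~nm, or a cancellation by the oscillating terms. Anisotropy in the red, as reported in Ref.~[7], is to be expected for larger bubbles.

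The emitting region may also be comparable in size to the bubble, as in the optically thin bremsstrahlung model [3]. Consider independent isotropic emitters with a bounded, normalized density $\rho({\bf r})$ that is constant on ellipsoids concentric with and similar to the wall. This includes a core, a shell, a filled bubble and any mixture of these. Let $\sigma$ be the distribution of the distance $sR$ from an emitter to the wall, along a fixed direction in the undeformed bubble. {\it To first order in $m-1$, and at every size,}
\begin{equation}
t_\rho(x)=\int_0^2t(sx)\,d\sigma(s),\qquad p_\rho(x)=\int_0^2p(sx)\,d\sigma(s),
\end{equation}
{\it with $t$ and $p$ given by Eq.~(16).}

Indeed, at this order the bubble is a weak perturbation of the homogeneous liquid. Let $\chi$ be its indicator function. For an emitter at ${\bf r}$, the relative change of intensity is $\int H({\bf u})\chi({\bf r}+{\bf u})\,d^3u$, where the Born kernel $H$ is independent of ${\bf r}$ by translation invariance. Averaging over emitters replaces $\chi$ by $C({\bf u})=\int\rho({\bf r})\chi({\bf r}+{\bf u})\,d^3r$. Map the ellipsoid linearly onto the ball. By convexity, $C$ is the probability that the wall lies farther from the emitter than the image of ${\bf u}$. Thus $C({\bf u})=\int\chi({\bf u}/s)\,d\sigma(s)$. Each $\chi({\bf u}/s)$ describes a point core in a bubble of the same shape and radius $sR$, which gives Eq.~(19).

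The smooth band averages of Eq.~(16) are bounded, and they tend to $-6(m-1)$ and $0$ at large radius. The distribution $\sigma$ has no weight at the single point $s=0$. Dominated convergence therefore gives $\bar t_\rho\to-6(m-1)$ and $\bar p_\rho\to0$. Hence $M\to1$ for every such profile, taken fixed across the band.

The opposite case, a black body filling the bubble, can be treated in ray optics. Let $\boldsymbol\nu$ be the wall normal, $\mu=\boldsymbol\nu\cdot{\bf n}$, and $\phi$ the azimuth of $\boldsymbol\nu$ measured from ${\bf e}$. Kirchhoff's law gives
\[
I\propto\int_{\mu>0}\mu\,({\cal T}_++{\cal T}_-\cos2\phi)\,dS,
\]
where ${\cal T}_\pm=({\cal T}_p\pm{\cal T}_s)/2\ge0$ are formed from the Fresnel transmittances. The area element is $dS=R^2(1-4\,\boldsymbol\nu\cdot{\sf A}\boldsymbol\nu)\,d\Omega_\nu$. Integration over $\phi$ yields
\begin{equation}
t=-4\,\frac{\int\mu\,{\cal T}_+P_2(\mu)\,d\mu}{\int\mu\,{\cal T}_+\,d\mu},\qquad
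p=\frac{\int\mu\,{\cal T}_-(1-\mu^2)\,d\mu}{\int\mu\,{\cal T}_+\,d\mu}.
\end{equation}
Light is transmitted only for $\mu^2>1-1/m^2$. If $m^2\ge3/2$, which includes $m=4/3$, then $P_2>0$ throughout this range. Consequently $t<0\le p$ and $M\ge1$.

The two mechanisms can also be separated when both are present. To first order, a weak dipole adds ${\bf e}\cdot{\sf D}{\bf e}$, suitably normalized, to Eq.~(4). The angular dependence behind normal polarizers is then $(\bar t-\bar p)\,{\bf n}\cdot{\sf A}{\bf n}$, whatever ${\sf D}$ may be. In the limits where $\bar p\to0$, the difference between the two polarizations in one direction is ${\bf e}\cdot{\sf D}{\bf e}-{\bf e}'\cdot{\sf D}{\bf e}'$, whatever ${\sf A}$ may be. The first measurement gives the shape and the second gives the intrinsic dipole.

It remains to ask how much light the particular dipole of Ref.~[9] can supply. As in the objection raised against vacuum radiation [14], the difficulty is that the wall is slow. Let $N$ electrons have accelerations that vanish before and after the collapse and have total variation at most $V$. An integration by parts gives $\omega^3|{\bf d}_\omega|\le eNV$. The dipole spectrum $dE=(4\omega^4/3c^3)|{\bf d}_\omega|^2d\omega/2\pi$ [15], used in Ref.~[9], then bounds the number of photons above $\omega_0$:
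\begin{equation}
{\cal N}\le\frac{e^2}{3\pi\hbar c}\Big(\frac{NV}{c\,\omega_0}\Big)^2 .
\end{equation}
A bubble of ambient radius $5\,\mu$m contains about $1.3\times10^{10}$ atoms, far fewer than the $10^{26}$ electrons assumed in Ref.~[9]. Take one free electron per atom, and let the acceleration rise to the value $10^{16}$~m/s$^2$ of that paper and fall back. Then Eq.~(21) allows about 80 photons with wavelengths below 700~nm.

For comparison, a dipole carrying a fraction $f$ of the light has a mean-square anisotropy of at most $f^2/5$, attained by a linear dipole. It modulates $\Delta Q$ by at most $3f^2/10$ from peak to peak. The reported $6\times10^{-3}$ [5,9] thus needs an r.m.s.\ fraction of at least $0.14$, or more than $10^4$ photons in a flash of $10^5$. Wall-driven electrons with these parameters fall short by two orders of magnitude. Other intrinsic dipole sources are not excluded by this bound, but all of them obey Eq.~(2).

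Our refraction results have limits. The expansion about the sphere requires $x|\eta|$ to be small. By Eq.~(17) the most anisotropic states have an r.m.s.\ $\eta$ of about $0.035$, so corrections may be noticeable for them at $x\approx10$. We have not treated partly opaque cores, index gradients in the gas [16], or extended transparent sources beyond weak contrast. The test cannot discriminate when $x\ll1$, and it should therefore be made in the blue.

Within these limits, repeating the measurement of Ref.~[5] with two polarizers would decide between the models for both black body and bremsstrahlung emission. The time-averaged polarization cannot do so, since random orientation makes it vanish in both models. Table 1 collects the predictions.

\bigskip
\noindent Table 1. Ratio $M$ of the angular modulation with polarizers normal to the detector plane to the modulation without polarizers.
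\begin{center}
\begin{tabular}{|l|l|l|c|}\hline
{\bf Core emission}&{\bf Model}&{\bf Regime}&$M$\\ \hline
any isotropic core&two-component&exact&$0$\\ \hline
point core&refraction&all $x$ and $m$&Eqs.~(5), (14)\\ \hline
point core&refraction&$x\to0$&$0$\\ \hline
transparent, compact&refraction&$x\gg1$, all $m$&$1+O(1/x)$\\ \hline
transparent, any profile&refraction&$x\to\infty$, weak contrast&$1$\\ \hline
black body filling the bubble&refraction&ray optics, $m^2\ge3/2$&$\ge1$\\ \hline
\end{tabular}
\end{center}

\end{document}
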